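\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\invers}{^{-1}}
\newcommand{\oz}{^{(1,0)}}
\newcommand{\zo}{^{(0,1)}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Darboux transforms are simple factor dressings]{A short proof
that Darboux transforms of harmonic maps into the 2--sphere are simple
factor dressings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burstall, Dorfmeister, Leschke and Quintino proved that the
$\mu$--Darboux transforms of a harmonic map $N: M\to S^2$ are exactly
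its simple factor dressings. We give a short, self--contained proof.
In a Cayley transform $t$ of the spectral parameter, the dressing
matrix is a scalar multiple of $t-K$ for a quaternion valued map $K$,
and the Darboux transform is the conjugate of $N$ by $K-N$. Writing
$K^2-N^2$ in two ways, we read off that this conjugate is harmonic and
that $t-K$ gauges one associated family into the other. No general
theory of dressing is needed.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces of constant mean curvature in $\R^3$ have harmonic Gauss map
\cite{ruh_vilms}, and a harmonic map $N: M\to S^2$ on a Riemann
surface comes with a family of flat connections $d_\lambda$,
$\lambda\in\C_*$. A parallel section $\varphi$ of one connection
$d_\mu$ of the family produces a new harmonic map in two ways. Simple
factor dressing \cite{uhlenbeck, terng_uhlenbeck} gauges the whole
family by a matrix $r_\lambda$, rational in $\lambda$, and asks for
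the harmonic map which belongs to the gauged family. The
$\mu$--Darboux transformation \cite{cmc, bdlq}, which has its origin
in the sphere geometry of isothermic surfaces, conjugates $N$ by an
explicit quaternion valued map $T$.

Burstall, Dorfmeister, Leschke and Quintino showed that the two
constructions give the same map \cite[Theorem 6.1]{bdlq}. This extends
results on classical Darboux transforms in \cite{darboux_isothermic,
fran_epos, inoguchi_kobayashi}. Their proof first builds the dressing.
The poles of $r_\lambda\cdot d_\lambda$ are shown to be removable,
Liouville's theorem determines the shape of the gauged family, and a
harmonic map is reconstructed from this family by extending the kernel
of a holomorphic nilpotent 1--form across its zeros
\cite[Section 3]{bdlq}. A separate computation shows that the Darboux
transform is harmonic \cite[Theorem 5.3]{bdlq}. The two maps are then
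compared through their eigenspaces, by an argument adapted from
\cite{quintino}. The more recent account \cite{links} recalls the
theorem from \cite{bdlq} and relates it to the transformations of
isothermic and constrained Willmore surfaces.

In this note we replace these steps by one computation. In the
parameter $t=i\frac{\lambda+1}{\lambda-1}$ the three objects involved
are
\[
d_\lambda = d-(t-N)\invers (dN)', \qquad
r_\lambda=\frac{t-K}{t-\bar\kappa}, \qquad
T=(K-N)(1+K^2)\invers,
\]
where $\kappa$ is the value of $t$ at $\mu$ and
$K=\varphi\kappa\varphi\invers$. The two obvious ways of writing
$K^2-N^2$ in terms of $K-N$ give three expressions for the Darboux
transform $\hat N$. With these one finds $dK=(dN)'-(d\hat N)'$. This
equation shows that $\hat N$ is harmonic, and it is also the equation
which says that $t-K$ gauges $d_\lambda$ into the associated family of
$\hat N$. Hence the existence of the dressing is a consequence of the
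proof, and is not needed beforehand.

Several ingredients are known. A spectral parameter in which the poles
of the connection are finite points goes back to Zakharov and
Mikhailov \cite{zakharov_mikhailov}. Darboux matrices of the form
$t-\varphi\kappa\varphi\invers$ are standard in soliton theory, where
they are associated with Matveev and Gu; see \cite{gu_hu_zhou} and
\cite[Section 7.1]{cieslinski}. The maps $K$ and $K-N$, the
expressions for $\hat N$, the Riccati equation for $T$ and the formula
for $(d\hat N)'$ occur in other notation in \cite{cmc,
willmore_harmonic, bdlq}. What we add is the use of this same $K$ as
the Darboux matrix of the family $d-(t-N)\invers(dN)'$, and the short
derivation which results. None of these formulae is assumed below.
Apart from elementary facts, we use only the real analyticity of
harmonic maps, and this only to see that the dressing is unique.

\section{Harmonic maps and their flat connections}

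We keep the conventions of \cite{bdlq}. Thus $M$ is a connected
Riemann surface with complex structure $J_M$ and universal cover
$\tilde M$, we write $*\omega=\omega\circ J_M$ for a 1--form $\omega$,
and $S^2=\{n\in\H\mid n^2=-1\}\subset\Im\H=\R^3$. For a smooth map
$N: M\to S^2$ we have $dN=\omega+\eta$ with
\[
\omega=(dN)'=\tfrac12(dN-N*dN), \qquad
\eta=(dN)''=\tfrac12(dN+N*dN)\,.
\]
Since $dN$ anti--commutes with $N$,
\begin{equation}
\label{eq:types}
*\omega=N\omega=-\omega N, \qquad *\eta=-N\eta=\eta N\,.
\end{equation}
The conditions $*\omega=N\omega$ and $*\eta=-N\eta$ characterize this
splitting of $dN$. The harmonic map equation $d*dN=NdN\wedge *dN$ is
equivalent to $d\omega=0$, because
$2d\omega=-N(d*dN-NdN\wedge *dN)$.

We regard $\H$ as $\C^2$, with complex structure $I\phi=\phi i$.
Quaternion valued maps and forms act on $\H$ by left multiplication.
The spectral parameters $\lambda$ and $t$, and scalar functions of
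them, act by right multiplication, and so commute with all operators
below. The Hopf field $A=\frac12*\omega$ of $N$ has the parts
\[
A\oz=\tfrac12(A-I*A)=\tfrac14(N+I)\omega, \qquad
A\zo=\tfrac12(A+I*A)=\tfrac14(N-I)\omega\,,
\]
and the \emph{associated family} of $N$ is
\begin{equation}
\label{eq:family}
d_\lambda=d+(\lambda-1)A\oz+(\lambda\invers-1)A\zo, \qquad
\lambda\in\C_*\,.
\end{equation}
We call $N$ \emph{non--trivial} if its associated family is
non--trivial, that is, if $\omega$ does not vanish identically.

For $\lambda\neq 0,1$ put $t=i\frac{\lambda+1}{\lambda-1}$. Then
$1+t^2\neq0$, and
\begin{equation}
\label{eq:cayley}
\frac1{1+t^2}=\frac{2-\lambda-\lambda\invers}4, \qquad
\frac t{1+t^2}=i\,\frac{\lambda\invers-\lambda}4, \qquad
(t\pm N)\invers=\frac{t\mp N}{1+t^2}\,.
\end{equation}

\begin{lemma}
\label{lem:family}
For $\lambda\ne0,1$ we have $d_\lambda=d-\alpha$ where
\begin{equation}
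\label{eq:alpha}
\alpha=(t-N)\invers\omega=\omega(t+N)\invers\,.
\end{equation}
If $N$ is harmonic then $d_\lambda$ is flat.
\end{lemma}

\begin{proof}
By \eqref{eq:cayley},
\[
d_\lambda-d=\tfrac14\big((\lambda+\lambda\invers-2)N
+(\lambda-\lambda\invers)I\big)\omega=-(t-N)\invers\omega\,,
\]
and $\omega$ anti--commutes with $N$. Moreover $\eta\wedge\alpha=0$,
since $*\eta=\eta N$ and $*\alpha=N\alpha$. If $d\omega=0$, the
derivative of $(t-N)\alpha=\omega$ is therefore
$(t-N)d\alpha=\omega\wedge\alpha$, that is,
$d\alpha=\alpha\wedge\alpha$.
\end{proof}

\section{The two transformations}

Let $N$ be harmonic, let $\mu\in\C\setminus\{0,1\}$, and let
$\varphi:\tilde M\to\H$ be a non--zero, hence nowhere vanishing,
$d_\mu$--parallel section. We recall the two definitions from
\cite{bdlq}.

The \emph{$\mu$--Darboux transform} of $N$ with respect to $\varphi$
is $T\invers NT$, where
\[
T=\tfrac12\big(N\varphi(a-1)\varphi\invers+\varphi b\varphi\invers\big),
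\qquad a=\frac{\mu+\mu\invers}2, \quad b=i\,\frac{\mu\invers-\mu}2\,.
\]
Next, let $\pi_\mu$ and $\pi_\mu^\perp$ be the orthogonal projections
onto the $d_\mu$--parallel line bundle $M_\mu=\varphi\C$ and onto
$M_\mu^\perp=\varphi j\C$, and put
\[
r_\lambda=\gamma_\lambda\pi_\mu+\pi_\mu^\perp, \qquad
\gamma_\lambda=\frac{1-\bar\mu\invers}{1-\mu}\,
\frac{\lambda-\mu}{\lambda-\bar\mu\invers}\,.
\]
The \emph{simple factor dressing} of $N$ with respect to $M_\mu$ is
the harmonic map on $\tilde M$ whose associated family is
$r_\lambda\cdot d_\lambda=r_\lambda\circ d_\lambda\circ
r_\lambda\invers$ for $\lambda\neq\mu,\bar\mu\invers$. That $T$ is
invertible, and that there is exactly one such harmonic map, will be
part of the theorem. The value $\mu=1$ has to be left out, since there
$T=0$ and the formula for $\gamma_\lambda$ has no meaning.

\begin{lemma}
\label{lem:K}
Put $\kappa=i\frac{\mu+1}{\mu-1}$, $K=\varphi\kappa\varphi\invers$ and
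$S=K-N$. Then
\[
T=S(1+K^2)\invers, \qquad d\varphi=\omega T\varphi, \qquad
r_\lambda=\frac{t-K}{t-\bar\kappa}\,.
\]
\end{lemma}

\begin{proof}
At $\lambda=\mu$ we have $t=\kappa$, and \eqref{eq:cayley} reads
$\frac1{1+\kappa^2}=\frac{1-a}2$, $\frac\kappa{1+\kappa^2}=\frac b2$.
This is the first formula. It shows that
\begin{equation}
\label{eq:Tphi}
T\varphi=(\varphi\kappa-N\varphi)(1+\kappa^2)\invers
=(t+N)\invers\varphi\,\big|_{t=\kappa}\,,
\end{equation}
so the second formula is the equation $d_\mu\varphi=0$. Finally, $t-K$
acts on $\varphi\C$ by $t-\kappa$ and on $\varphi j\C$ by
$t-\bar\kappa$. The quotient of
\[
t-\kappa=\frac{2i}{\lambda-1}\,\frac{\lambda-\mu}{1-\mu}
\qquad\text{and}\qquad
t-\bar\kappa=\frac{2i}{\lambda-1}\,
\frac{\lambda-\bar\mu\invers}{1-\bar\mu\invers}
\]
is $\gamma_\lambda$, which gives the third formula.
\end{proof}

\section{Darboux transforms are simple factor dressings}

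We can now prove the theorem of Burstall, Dorfmeister, Leschke and
Quintino.

\begin{theorem}[{\cite[Theorem 6.1]{bdlq}}]
\label{thm:main}
Let $N: M\to S^2$ be a non--trivial harmonic map, let
$\mu\in\C\setminus\{0,1\}$, and let $\varphi$ be a non--zero
$d_\mu$--parallel section on $\tilde M$. Then $T$ has no zeros, and
\[
\hat N=T\invers NT
\]
is the unique harmonic map $\tilde M\to S^2$ with associated family
$r_\lambda\cdot d_\lambda$.

Thus the $\mu$--Darboux transform with respect to $\varphi$ is the
simple factor dressing with respect to $\varphi\C$. Conversely, the
simple factor dressing with respect to any $d_\mu$--parallel line
bundle is a $\mu$--Darboux transform.
\end{theorem}

\begin{proof}
Since $S=K-N$ and $N^2=-1$,
\[
NS+SK=1+K^2=KS+SN\,.
\]
The middle term $\varphi(1+\kappa^2)\varphi\invers$ has no zeros, so
neither $S$ nor $T=S(1+K^2)\invers$ has any. Multiplying on the right,
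the first equation by $(1+K^2)\invers$ and the second by $S\invers$,
we get $NT+TK=1$ and $T\invers=K+SNS\invers$. Hence
\begin{equation}
\label{eq:three}
\hat N=T\invers NT=T\invers-K=SNS\invers\,.
\end{equation}

\emph{The map $\hat N$ is harmonic.} Put $\hat\omega=S\omega T$. From
$d\varphi=\omega T\varphi$ and $\omega N=-N\omega$ we obtain
\begin{equation}
\label{eq:dK}
dK=[\omega T,K]=\omega(1-NT)-K\omega T=\omega-\hat\omega\,.
\end{equation}
In particular $\hat\omega$ is closed, and $dS=-\hat\omega-\eta$. The
derivative of $T\invers S=1+K^2$ is therefore
\[
d(T\invers)S-T\invers(\hat\omega+\eta)=[\omega T,T\invers S]
=\omega S-T\invers\hat\omega\,,
\]
that is, $d(T\invers)=\omega+T\invers\eta S\invers$. Subtracting
\eqref{eq:dK} gives
\begin{equation}
\label{eq:dNhat}
d\hat N=\hat\omega+T\invers\eta S\invers\,.
\end{equation}
As $SN=\hat NS$ and $T\invers N=\hat NT\invers$, we see from
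\eqref{eq:types} that $*$ acts on the first summand as $\hat N$ and on
the second as $-\hat N$. So $(d\hat N)'=\hat\omega$, which is closed.

\emph{Its associated family is $r_\lambda\cdot d_\lambda$.} By
Lemma~\ref{lem:family} the associated family of $\hat N$ is
$\hat d_\lambda=d-\hat\alpha$ with
$\hat\alpha=\hat\omega(t+\hat N)\invers=S\alpha T$. Using
$K=N+S=T\invers-\hat N$ we find
\begin{align*}
(t-K)\alpha&=(t-N)\alpha-S\alpha=\omega-S\alpha\,,\\
\hat\alpha(t-K)&=\hat\alpha(t+\hat N)-\hat\alpha T\invers
=\hat\omega-S\alpha\,.
\end{align*}
By \eqref{eq:dK} the difference of these two lines is $dK$, which
means that
\[
\hat d_\lambda\circ(t-K)=(t-K)\circ d_\lambda\,.
\]
Since $r_\lambda$ is a constant multiple of $t-K$, we have
$\hat d_\lambda=r_\lambda\cdot d_\lambda$ for
$\lambda\neq1,\mu,\bar\mu\invers$. For $\lambda=1$ both sides are $d$.

\emph{Uniqueness and converse.} If a harmonic map $N_1$ has the same
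associated family as $\hat N$, then $(dN_1)'=\hat\omega$ by
\eqref{eq:family}, and thus $N_1\hat\omega=*\hat\omega=\hat
N\hat\omega$. Hence $N_1=\hat N$ on the non--empty open set where
$\hat\omega=S\omega T\neq0$. Smooth solutions of an analytic elliptic
system, and so harmonic maps into $S^2$, are real analytic
\cite{morrey}. Therefore $N_1=\hat N$ on $\tilde M$. Finally, $d_\mu$
is flat and $\tilde M$ is simply connected, so every $d_\mu$--parallel
line bundle is spanned by a parallel section $\varphi$.
\end{proof}

\begin{rem}
In \cite[Remark 3.5]{bdlq} the dressing is also described as the map
whose $+i$ eigenspace is $r_\infty E$, where $E$ is the $+i$
eigenspace of $N$. This description agrees with $\hat N$ by
\eqref{eq:three} alone. Indeed $r_\infty$ is a multiple of $I-K$,
which equals $-S$ on $E$, and $SE$ is the $+i$ eigenspace of
$SNS\invers$. With this description neither analyticity nor the
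non--triviality of $N$ is needed.
\end{rem}

\begin{rem}
The proof includes the case $|\mu|=1$, $\mu\neq 1$. There $K=\kappa$
is real, so that $r_\lambda=\id$ and $\hat N=N$.
\end{rem}

\section{Consequences for surfaces}

For completeness we deduce the versions of the theorem for surfaces,
\cite[Theorems 6.2 and 6.3]{bdlq}. They concern $-N$ rather than $N$,
so we first use the known gauge equivalence of the two associated
families, compare \cite{willmore_harmonic}.

\begin{cor}
\label{cor:minus}
Let $N$ be harmonic and $-N$ non--trivial. The simple factor dressings
of $-N$ are exactly the maps $-\hat N$, where $\hat N$ is a
$\mu$--Darboux transform of $N$.
\end{cor}

\begin{proof}
Replacing $N$ by $-N$ replaces $\omega$ by $-\eta$. So $-N$ has the
associated family $d^-_\lambda=d+\eta(t-N)\invers$, and
\[
d^-_\lambda\circ(t-N)=(t-N)d-\omega=(t-N)\circ d_\lambda\,.
\]
At $t=\kappa$ we see that $\varphi\mapsto(t-N)\varphi=S\varphi$ is a
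bijection from the $d_\mu$--parallel to the $d_\mu^-$--parallel
sections. By \eqref{eq:Tphi}, the map $T^-$ which belongs to $-N$ and
$S\varphi$ satisfies $T^-S\varphi=\varphi$, that is, $T^-=S\invers$.
The corresponding Darboux transform of $-N$ is $-SNS\invers=-\hat N$,
and Theorem~\ref{thm:main} applies.
\end{proof}

A conformal immersion $f: M\to\R^4=\H$ has a left normal $N$ and a
right normal $R$, defined by $*df=Ndf=-dfR$. By \eqref{eq:types} we
can write $\omega=-dfH$ with $H: M\to\H$, and then $RH=HN$. For a
surface in $\R^3$, the map $N=R$ is the Gauss map and $H$ is the mean
curvature \cite{coimbra}. If $N$ is harmonic, the \emph{$\mu$--Darboux
transform} of $f$ is $\hat f=f+(HT)\invers$, defined where $H\neq0$.

\begin{theorem}[\cite{bdlq}]
Let $f: M\to\R^4$ be a conformal immersion with harmonic left normal
$N$, and let $N$ and $-N$ be non--trivial. Wherever a $\mu$--Darboux
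transform $\hat f$ is immersed, its left normal is the simple factor
dressing $-\hat N$ of $-N$. Every simple factor dressing of $-N$ is of
this form $-\hat N$.

If $f: M\to\R^3$ has constant mean curvature $H=1$, then $\hat f$ has
constant real part and, away from the umbilics of $f$, constant mean
curvature $1$. Its Gauss map is a simple factor dressing of the Gauss
map of the parallel surface $f+N$, and every such dressing arises in
this way.
\end{theorem}

\begin{proof}
The left normal is computed as in \cite[Theorem 5.5]{bdlq}. For
$\beta=HT\varphi$ we have $d\varphi=-df\beta$, hence
$df\wedge d\beta=0$ and $*d\beta=-Rd\beta$. Differentiating
$\hat f=f+\varphi\beta\invers$ gives
$d\hat f=-(HT)\invers d\beta\,\beta\invers$, so that
\[
*d\hat f=-(HT)\invers R(HT)\,d\hat f=-\hat Nd\hat f\,.
\]
The first part now follows from Corollary~\ref{cor:minus}.

If $H=1$ then $df=-\omega$. Thus $d(f+N)=\eta$, and the parallel
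surface has Gauss map $-N$. Since $\hat f=f+K+\hat N$, the equations
\eqref{eq:dK} and \eqref{eq:dNhat} give
\[
d\hat f=T\invers\eta S\invers=(d\hat N)''\,.
\]
This form is imaginary, and it vanishes only at the zeros of $\eta$,
which are the umbilics of $f$. The $(1,0)$--part of $d(-\hat N)$ with
respect to $-\hat N$ is $-(d\hat N)''=-d\hat f$, so $\hat f$ has mean
curvature $1$.
\end{proof}

\end{document}
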